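\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{numba}[prop]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{Global complexifications of real analytic manifolds
modeled on locally convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every paracompact real analytic manifold~$M$ modeled on a locally
convex space has a complexification, and that exactly one germ of
complexification contains~$M$ as a neighborhood retract. No condition is
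imposed on the modeling space. For existence, it is enough that some atlas
carries a continuous partition of unity. Consequently, every real analytic Lie
group has a complexification as a manifold. Moreover, every compact subset of
an arbitrary Hausdorff real analytic manifold has a neighborhood with a
complexification, whose germ around the compact set is unique. The global
statements fail without hypotheses: we construct a second countable Hausdorff
Hilbert manifold with no complexification, and a complexification of~$\ell^2$
whose germ differs from the linear one.
\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}

By a theorem of Bruhat and Whitney~\cite{BW}, a paracompact real analytic
manifold of finite dimension is the real part of a complex manifold (see also
Grauert~\cite{Gr}). This article extends the theorem to arbitrary locally
convex modeling spaces. All manifolds are Hausdorff, but they are not assumed
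to be regular topological spaces. We use the notion of complexification
from~\cite{DGS}.

\paragraph{Definition.}
Let $M$ be a real analytic manifold modeled on a locally convex space~$E$, and
let $M^*\supseteq M$ be a complex analytic manifold modeled on~$E_\C$. A chart
$\psi\colon U\to V$ of~$M^*$ is \emph{adapted} if it restricts to a chart
of~$M$ which maps $M\cap U$ onto $E\cap V$. We call $M^*$ a
\emph{complexification} of~$M$ if the domains of the adapted charts cover~$M$.
Two complexifications are \emph{equivalent} if there is a biholomorphic map
between open neighborhoods of~$M$ which is the identity on~$M$.

\medskip
Two existence results were available in infinite dimensions. Patyi and Simon
\cite[Theorem~3.2]{PS} complexified paracompact Banach manifolds. Dahmen,
Gl\"ockner and Schmeding \cite[Theorem~A]{DGS} complexified a neighborhood of
a compact subset of~$M$, assuming that $M$ is regular and $E_\C$ is normal.

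Following Dold's terminology for covers~\cite{Do}, we call an atlas
\emph{numerable} if there is a locally finite continuous partition of unity
whose supports lie in the chart domains. Every atlas of a paracompact manifold
is numerable. We call a complexification~$M^*$ \emph{retractable} if there are
an open neighborhood~$U$ of~$M$ in~$M^*$ and a continuous map
$H\colon[0,1]\times U\to M^*$ with
\begin{equation}\label{eq:H}
H(0,p)=p,\qquad H(1,p)\in M,\qquad H(t,x)=x
\end{equation}
for all $p\in U$, $x\in M$ and $t\in[0,1]$. Our main result is the following.

\paragraph{Theorem A}
\emph{Let $M$ be a real analytic manifold modeled on an arbitrary locally
convex space~$E$. Assume that $M$ is paracompact or, more generally, has a
numerable atlas. Then $M$ has a retractable, completely regular
complexification~$M^*$ with an anti-holomorphic involution whose fixed point
set is~$M$. If $M$ is metrizable, then $M^*$ can be chosen metrizable. If $M$
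and $E_\C$ are paracompact, then $M^*$ can be chosen paracompact.}

\medskip
The hypotheses of the last two assertions are also necessary
(Remark~\ref{rem:necessary}). Turning to uniqueness, we say that $M^*$ has the
\emph{extension property} if every real analytic map from~$M$ to a complex
analytic manifold extends holomorphically to an open neighborhood of~$M$
in~$M^*$.

\paragraph{Theorem B}
\emph{Let $M$ be a real analytic manifold modeled on a locally convex space,
and let $M^*$ be a complexification of~$M$.
\begin{itemize}
\item[\rm(a)] If $M^*$ is retractable, then it has the extension property. Any
two complexifications with the extension property are equivalent.
\item[\rm(b)] If $M$ has a numerable atlas, then $M^*$ has the extension
property if and only if it is retractable. Such complexifications thus form
exactly one equivalence class.
\item[\rm(c)] If $M$ is paracompact, then $M^*$ belongs to this class if and
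only if $M$ is a retract of an open neighborhood in~$M^*$.
\item[\rm(d)] If $M$ is Lindel\"of and $M^*$ is regular, then $M^*$ belongs to
this class.
\end{itemize}}

\noindent
Earlier global uniqueness and extension results assume paracompactness
of~$M^*$; see \cite[Proposition~3.1]{PS}, \cite[Theorem~B\,(a)]{DGS} and
\cite[Proposition~2.2.19]{GN}.

Around compact sets, no hypothesis is needed. The next theorem removes all
regularity and normality assumptions from Theorems~A and~B\,(b) of~\cite{DGS}.

\paragraph{Theorem C}
\emph{Let $K$ be a compact subset of a real analytic manifold~$M$ modeled on a
locally convex space.
\begin{itemize}
\item[\rm(a)] Some open neighborhood of~$K$ in~$M$ has a numerable atlas, and
hence a complexification as in Theorem~A.
\item[\rm(b)] If $\Omega_1^*$ and $\Omega_2^*$ are complexifications of open
neighborhoods of~$K$ in~$M$, then there is a biholomorphic map between open
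neighborhoods of~$K$ in $\Omega_1^*$ and $\Omega_2^*$ which is the identity on
a neighborhood of~$K$ in~$M$.
\end{itemize}
Both assertions hold for every Lindel\"of subset~$K$, provided that $M$ is
regular in {\rm(a)} and $\Omega_1^*,\Omega_2^*$ are regular in~{\rm(b)}.}

\medskip
A Lie group need not be paracompact, or even normal: an example is $\R^I$ for
uncountable~$I$, by~\cite{St}. It does, however, have a numerable atlas.

\paragraph{Theorem D}
\emph{Every real analytic Lie group~$G$ modeled on a locally convex space has,
as a manifold, a retractable complexification~$G^*$, unique up to equivalence.
Multiplication and inversion extend to holomorphic $G^*$-valued maps on open
neighborhoods of $G\times G$ in $G^*\times G^*$ and of~$G$ in~$G^*$,
respectively.}

\medskip
Paracompactness cannot be replaced with normality in Theorem~A. Indeed, the
long line is normal and carries real analytic structures~\cite{Kn}, but it
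does not embed in a Riemann surface, as connected Riemann surfaces are second
countable~\cite{Ra}. We show that second countability does not suffice either,
and that both hypotheses of Theorem~B\,(d) are needed.

\paragraph{Theorem E}
\emph{\begin{itemize}
\item[\rm(a)] There are a connected, second countable real analytic
manifold~$M$ modeled on~$\ell^2$ and a countable closed discrete set
$L\subseteq M$ such that no open neighborhood of~$L$ admits an injective real
analytic map to a complex analytic manifold. In particular, $M$ has no
complexification.
\item[\rm(b)] The real Hilbert space~$\ell^2$ is closed in a second countable
complexification which is not equivalent to~$\ell^2_\C$.
\item[\rm(c)] There is a metrizable real analytic manifold of dimension~$4$
with two inequivalent regular complexifications, in both of which it is closed.
\end{itemize}}

\noindent
We do not characterize all manifolds which have a complexification. A
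numerable atlas is not necessary for this: a complex manifold~$X$, regarded as
a real analytic manifold, is complexified by its product with the conjugate
manifold, and $X$ may be a non-paracompact surface~\cite{CR}.

As in \cite{BW,PS,DGS}, we obtain~$M^*$ by glueing extended charts. The use of
real parts, and of neighborhoods chosen point by point over a locally finite
cover, already occurs in~\cite{PS}. Here we measure the discrepancy between
the real parts in different charts with a partition of unity on~$M$, and
retain only points where it is small. One estimate then gives the transitivity
of the glueing, the separation properties and the retraction. Closed subsets
of~$E_\C$ need not be separated.

Section~\ref{sec:prel} fixes notation. Sections~\ref{sec:unique}
and~\ref{sec:exist} treat uniqueness and existence; the latter does not depend
on the former. Theorems~C and~D are deduced in Section~\ref{sec:appl}, and
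Theorem~E is proved in Section~\ref{sec:examples}.

\section{Preliminaries and notation}\label{sec:prel}

Locally convex spaces are Hausdorff, and $\N=\{1,2,\ldots\}$. For a real
locally convex space~$E$, we write $E_\C=E\oplus iE$, with real part
$\re(a+ib)=a$ and conjugation $\tau(a+ib)=a-ib$. The words ``holomorphic'' and
``complex analytic'' are synonymous. As in \cite{Gl02,DGS}, a map from an open
subset of~$E$ to a real locally convex space~$F$ is \emph{real analytic} if it
has a holomorphic $F_\C$-valued extension to an open neighborhood of its
domain in~$E_\C$.

Let $M^*$ be a complexification of~$M$. The adapted charts show that $M$
carries the subspace topology. They also show that $M^*$ complexifies every
open subset of~$M$, and that an open set $O\subseteq M^*$ complexifies
$M\cap O$.

\begin{numba}[Identity Theorem]\label{identity}
Let $f,g\colon Y\to X$ be holomorphic maps between complex analytic manifolds.
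The set of points at which $f$ and~$g$ have the same germ is open and closed.
If $Y$ is a complexification of~$M$ and $f=g$ on a neighborhood of~$x$ in~$M$,
then $x$ belongs to this set (see \cite[Lemma~1.7]{DGS}).
\end{numba}

\begin{numba}[Local extensions]\label{local}
Let $f\colon M\to X$ be a real analytic map to a complex analytic manifold. A
\emph{local extension} of~$f$ is a holomorphic map $A\to X$ on an open set
$A\subseteq M^*$ which agrees with~$f$ on $M\cap A$. Local extensions exist
around each point of~$M$. Indeed, if $X$ is modeled on~$F$, extend~$f$ in
charts to an $F_\C$-valued map and compose with the complex linear map
$F_\C=F\times F\to F$, $(u,v)\mapsto u+iv$. By~\ref{identity}, two local
extensions have the same germ at each point of~$M$ where both are defined.
\end{numba}

\begin{numba}[Retractability depends only on the germ]\label{germ}
If $H$ is as in~\eqref{eq:H} and $N$ is an open neighborhood of~$M$ in~$M^*$,
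then $\{p\in U\colon H([0,1]\times\{p\})\subseteq N\}$ is an open neighborhood
of~$M$, by compactness of $[0,1]$. Hence $N$ is retractable. It follows that
retractability is invariant under equivalence.
\end{numba}

\begin{numba}[Cut-off functions]\label{cutoff}
An atlas $(\varphi_j\colon U_j\to V_j)_{j\in J}$ of~$M$ is numerable if and
only if there are continuous functions $g_j\colon M\to[0,1]$ such that
\begin{itemize}
\item the supports $S_j:=\supp g_j$ form a locally finite family, with
$S_j\subseteq U_j$;
\item $\max_{j\in J}g_j(x)=1$ for each $x\in M$.
\end{itemize}
To pass between such families and partitions of unity, divide by the pointwise
maximum or the pointwise sum.
\end{numba}

\section{Uniqueness of complexifications}\label{sec:unique}

We give two ways of assembling local extensions, and then deduce Theorem~B. In
the first two lemmas, $M^*$ is a complexification of~$M$, and $f\colon M\to X$
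is a real analytic map to a complex analytic manifold.

\begin{lem}\label{lem:homotopy}
If $M^*$ is retractable, then $f$ has a local extension whose domain
contains~$M$.
\end{lem}

\begin{proof}
Let $H$ be as in~\eqref{eq:H}. For $x\in M$, choose a local extension
$f_x\colon A_x\to X$ with $x\in A_x$. Since $H(t,x)=x$ for all~$t$, there is
an open neighborhood $B_x\subseteq U$ of~$x$ with
$H([0,1]\times B_x)\subseteq A_x$. If $p\in B_x\cap B_y$, then
$t\mapsto H(t,p)$ is a path in $A_x\cap A_y$ from~$p$ to a point of~$M$. The
maps $f_x$ and~$f_y$ have the same germ at its end point, and hence at~$p$,
by~\ref{identity}. So the maps $f_x|_{B_x}$ combine to the required extension.
\end{proof}

The next lemma is a variant of a standard argument for extending sections of
sheaves; compare \cite[Th\'eor\`eme~II.3.3.1]{Go} and \cite[Lemma~2.2]{DGS}.

\begin{lem}\label{lem:cover}
The map~$f$ has a local extension whose domain contains $L\subseteq M$ in each
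of the following cases.
\begin{itemize}
\item[\rm(a)] $L$ is Lindel\"of and $M^*$ is regular.
\item[\rm(b)] $L=M$ is paracompact and is a retract of an open neighborhood
in~$M^*$.
\end{itemize}
\end{lem}

\begin{proof}
We first find a linearly ordered set~$J$, local extensions
$f_j\colon A_j\to X$ and open sets $B_j\subseteq A_j$ covering~$L$ such that,
for each $j\in J$,
\begin{equation}\label{eq:cover}
L\cap\overline{B_j}\subseteq A_j,\quad\text{and $(B_k)_{k\le j}$ is locally
finite at each point of~$L$.}
\end{equation}
In case~(a), each point of~$L$ has an open neighborhood whose closure lies in
the domain of a local extension. Countably many of these cover~$L$, and we
index them by $J=\N$. In case~(b), let $r$ be a retraction from an open
neighborhood onto~$M$. Choose a locally finite open cover $(O_j)_{j\in J}$
of~$M$ such that the closure of~$O_j$ in~$M$ lies in the domain~$A_j$ of a
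local extension. By continuity of~$r$, the sets $B_j:=A_j\cap r^{-1}(O_j)$
satisfy~\eqref{eq:cover} for any linear order on~$J$.

For $x\in L$, pick $j(x)$ with $x\in B_{j(x)}$. By~\eqref{eq:cover}
and~\ref{local}, there is an open neighborhood $N_x\subseteq B_{j(x)}$ of~$x$
with the following property: if $k\le j(x)$ and $B_k$ meets~$N_x$, then
$N_x\subseteq A_k$ and $f_k=f_{j(x)}$ on~$N_x$. Now let $p\in N_x\cap N_y$,
where $j(y)\le j(x)$, say. Then $B_{j(y)}$ meets~$N_x$, whence
$f_{j(y)}(p)=f_{j(x)}(p)$. So the maps $f_{j(x)}|_{N_x}$ combine to a local
extension.
\end{proof}

\begin{lem}[{cf.\ \cite[Lemma~2.2\,(e)]{DGS}}]\label{lem:inverse}
Let $M_1^*,M_2^*$ be complexifications of~$M$ and $L\subseteq M$. Let
$g\colon N_1\to M_2^*$ and $h\colon N_2\to M_1^*$ be local extensions of the
inclusions of~$M$, where $N_j$ is an open neighborhood of~$L$ in~$M_j^*$. Then
$g$ restricts to a biholomorphic map between open neighborhoods of~$L$.
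\end{lem}

\begin{proof}
Let $P_1$ be the interior of $\{p\in g^{-1}(N_2)\colon h(g(p))=p\}$, and
define $P_2\subseteq N_2$ symmetrically. Both sets contain~$L$,
by~\ref{identity}. The map~$g$ takes $P_1\cap g^{-1}(P_2)$ bijectively onto
$P_2\cap h^{-1}(P_1)$, with inverse given by~$h$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(a) Apply Lemma~\ref{lem:homotopy}, and Lemma~\ref{lem:inverse} with $L=M$.

(b) By~(a), a complexification with the extension property is equivalent to
the one from Theorem~A. It is therefore retractable, by~\ref{germ}.

(c) If $M^*$ is retractable, then $H(1,\cdot)$ is a retraction. The converse
follows from Lemma~\ref{lem:cover}\,(b).

(d) Being regular and Lindel\"of, $M$ is paracompact. So (b) applies, and
$M^*$ has the extension property by Lemma~\ref{lem:cover}\,(a).
\end{proof}

\section{Existence of global complexifications}\label{sec:exist}

Theorem~A is the combination of the three propositions in this section. Fix a
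numerable atlas $(\varphi_j\colon U_j\to V_j)_{j\in J}$ of~$M$, with $g_j$
and~$S_j$ as in~\ref{cutoff}. By local finiteness,
\[
d(x,y):=\sup_{j\in J}|g_j(x)-g_j(y)|
\]
is a continuous pseudometric on~$M$. We set $T_j:=V_j+iE$ and define
\[
r_j\colon T_j\to M,\qquad r_j(z):=\varphi_j^{-1}(\re z).
\]

\begin{prop}\label{prop:glue}
The manifold~$M$ has a completely regular complexification~$M^*$ with an
anti-holomorphic involution~$\sigma$ whose fixed point set is~$M$.
\end{prop}

\begin{proof}
\textbf{Step 1: Extending the chart changes.}
For $j,k\in J$, choose a holomorphic extension $\psi_{kj}\colon D\to E_\C$ of
$\varphi_k\circ\varphi_j^{-1}$. After shrinking the open set~$D$, we have
$D\subseteq T_j$, $D\cap E=\varphi_j(U_j\cap U_k)$ and
$\psi_{kj}(D)\subseteq T_k$. Restrict $\psi_{kj}$ to the union~$D_{kj}$ of
those components of $D\cap\tau(D)$ which meet~$E$. These components are
$\tau$-invariant, and~\ref{identity} gives
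$\psi_{kj}\circ\tau=\tau\circ\psi_{kj}$ on~$D_{kj}$. For $k=j$, we take
$D_{jj}=T_j$ and $\psi_{jj}=\id$.

\medskip\noindent
\textbf{Step 2: The chart domains.}
Call $z\in T_j$ \emph{$j$-admissible} if the following hold for all $k,l\in J$
(possibly equal) with $g_k(r_j(z))>0$ and $g_l(r_j(z))>0$:
\begin{itemize}
\item[(A1)] $z\in D_{kj}$ and $d\bigl(r_j(z),r_k(\psi_{kj}(z))\bigr)<\frac18$;
\item[(A2)] $\psi_{kj}(z)\in D_{lk}$ and
$\psi_{lk}(\psi_{kj}(z))=\psi_{lj}(z)$.
\end{itemize}
Let $P_j$ be the interior of the set of $j$-admissible points. It is
$\tau$-invariant, by Step~1 and because $r_k\circ\tau=r_k$ for all~$k$.

We claim that $V_j\subseteq P_j$. Let $v=\varphi_j(x)$ with $x\in U_j$. The
set $F:=\{k\in J\colon x\in S_k\}$ is finite, and $\bigcup_{k\notin F}S_k$ is
closed and does not contain~$x$. Hence, for $z$ near~$v$, the inequality
$g_k(r_j(z))>0$ forces $k\in F$. For $k,l\in F$ we have
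$x\in U_j\cap U_k\cap U_l$ and $r_k(\psi_{kj}(v))=x=r_j(v)$. Thus (A1) holds
near~$v$ by continuity, and (A2) holds near~$v$ by~\ref{identity}. As $F$ is
finite, the claim follows.

Now define the open, $\tau$-invariant set
\[
W_j:=\{z\in P_j\colon g_j(r_j(z))>\tfrac12\}.
\]
By the claim, $W_j\cap E=\varphi_j(\{g_j>\frac12\})$.

\medskip\noindent
\textbf{Step 3: Glueing.}
For $z\in W_j$ and $w\in W_k$, write
\[
(j,z)\sim(k,w)\quad:\Longleftrightarrow\quad
g_k(r_j(z))>0\ \text{ and }\ \psi_{kj}(z)=w.
\]
This makes sense by~(A1), which also yields the basic estimate
\begin{equation}\label{eq:key}
(j,z)\sim(k,w)\quad\Longrightarrow\quad d(r_j(z),r_k(w))<\tfrac18.
\end{equation}
We have $(j,z)\sim(j,w)$ if and only if $z=w$; in particular, $\sim$ is
reflexive. Let $(j,z)\sim(k,w)$. Then $g_j(r_k(w))>\frac38$ by~\eqref{eq:key},
and (A2) with $l=j$ gives $\psi_{jk}(w)=z$. So $\sim$ is symmetric. If also
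$(k,w)\sim(l,u)$, two applications of~\eqref{eq:key} give
\[
g_l(r_j(z))>g_l(r_l(u))-\tfrac28>\tfrac14.
\]
Hence (A2) applies and shows $\psi_{lj}(z)=\psi_{lk}(w)=u$. So $\sim$ is
transitive.

Let $M^*$ be the quotient of the topological sum of the~$W_j$ by~$\sim$, with
canonical injections $\kappa_j\colon W_j\to M^*$. For $A\subseteq W_j$, we
have
\begin{align}
\kappa_k^{-1}(\kappa_j(A))
&=\{w\in W_k\colon g_j(r_k(w))>0,\ \psi_{jk}(w)\in A\}\label{eq:open}\\
&=\{w\in W_k\colon g_j(r_k(w))\ge\tfrac38,\ \psi_{jk}(w)\in A\},
\label{eq:closed}
\end{align}
where the second equality uses~\eqref{eq:key}. By~\eqref{eq:open}, each
$\kappa_j$ is an open embedding. The maps $\kappa_j^{-1}$ form an atlas whose
chart changes are restrictions of the holomorphic maps~$\psi_{kj}$.

\medskip\noindent
\textbf{Step 4: Separation.}
The set $\{w\in W_k\colon g_j(r_k(w))\ge\frac38\}$ is closed in~$W_k$ and
contained in~$D_{jk}$. So~\eqref{eq:closed} shows:
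\begin{equation}\label{eq:closedsets}
\text{if $A\subseteq W_j$ is closed in~$E_\C$, then $\kappa_j(A)$ is closed
in~$M^*$.}
\end{equation}
In particular, points are closed. Moreover, if $\chi\colon E_\C\to[0,1]$ is
continuous with $\supp\chi\subseteq W_j$, then $\chi\circ\kappa_j^{-1}$
extends by~$0$ to a continuous function on~$M^*$. Since $E_\C$ is completely
regular, $M^*$ is completely regular and Hausdorff. It is thus a complex
analytic manifold.

\medskip\noindent
\textbf{Step 5: The real part.}
Suppose that $g_j(x)>\frac12$ and $w\in W_k$. Then
$(j,\varphi_j(x))\sim(k,w)$ holds if and only if $g_k(x)>\frac12$ and
$w=\varphi_k(x)$. Therefore
\[
\iota(x):=\kappa_j(\varphi_j(x))\qquad\text{for any $j$ with }g_j(x)>\tfrac12
\]
defines an injection $\iota\colon M\to M^*$ with
$\kappa_k^{-1}(\iota(M))=W_k\cap E$ for all~$k$. We identify $M$ with
$\iota(M)$. Then $M\cap\kappa_k(W_k)=\{g_k>\frac12\}$, and $\kappa_k^{-1}$
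coincides with~$\varphi_k$ on this set. So these charts are adapted, and $M^*$
is a complexification of~$M$.

Finally, $(j,z)\sim(k,w)$ implies $(j,\tau(z))\sim(k,\tau(w))$. Hence
$\sigma(\kappa_j(z)):=\kappa_j(\tau(z))$ defines an anti-holomorphic
involution. As $\kappa_j$ is injective, $\sigma$ fixes $\kappa_j(z)$ exactly
when $z\in E$.
\end{proof}

We retain the notation of this proof. If $\kappa_k(w)\in\kappa_j(W_j)$, then
$r_k(w)\in S_j$ by~\eqref{eq:open}. Since $r_k$ is continuous and $(S_j)_j$ is
locally finite, we see that
\begin{equation}\label{eq:locfin}
\text{the family $(\kappa_j(W_j))_{j\in J}$ is locally finite in~$M^*$.}
\end{equation}

\begin{prop}\label{prop:retract}
The complexification~$M^*$ just constructed is retractable.
\end{prop}

\begin{proof}
Fix a continuous function $\beta\colon[0,1]\to[0,1]$ which is~$0$ on
$[0,\frac34]$ and~$1$ on $[\frac78,1]$. For $j\in J$ and $t\in[0,1]$, define a
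map $R_j^t\colon M^*\to M^*$ as follows. If $p=\kappa_j(z)$ with
$z=a+ib\in W_j$, put
\[
R_j^t(p):=\kappa_j\Bigl(a+i\bigl(1-t\beta(g_j(r_j(z)))\bigr)b\Bigr),
\]
provided that the argument lies in~$W_j$. In all other cases, put
$R_j^t(p):=p$. Thus $R_j^0=\id$, and $R_j^t$ fixes all points of~$M$ and all
points outside $\kappa_j(W_j)$.

\emph{Claim.} Each $x\in M$ has an open neighborhood~$Q$ in~$M^*$ such that
$(t,p)\mapsto R_j^t(p)$ is continuous on $[0,1]\times Q$. If $g_j(x)=1$, we
can also achieve $R_j^1(Q)\subseteq M$.

If $g_j(x)>\frac12$, take $Q=\kappa_j(C)$ for an open, convex,
$\tau$-invariant neighborhood $C\subseteq W_j$ of $\varphi_j(x)$. The
displayed formula applies throughout~$Q$, as $C$ contains the segment from~$z$
to $\re z$ for each $z\in C$. If $g_j(x)=1$, choose~$C$ so small that
$g_j\circ r_j>\frac78$ on~$C$. If $g_j(x)\le\frac12$, pick~$k$ with
$g_k(x)=1$ and take
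\[
Q=\kappa_k\bigl(\{w\in W_k\colon g_j(r_k(w))<\tfrac58\}\bigr).
\]
Whenever $\kappa_j(z)\in Q$, we have $g_j(r_j(z))<\frac34$ by~\eqref{eq:key}.
So $R_j^t$ is the identity on~$Q$, and the claim is proved.

Fix a linear order on~$J$, and let $x\in M$. By~\eqref{eq:locfin}, there is a
finite set $F_x=\{j_1<\cdots<j_n\}$ and an open neighborhood~$Q_x$ of~$x$ which
misses $\kappa_j(W_j)$ for $j\notin F_x$. Pick $m\in F_x$ with $g_m(x)=1$. By
the claim, we may shrink~$Q_x$ so that $(t,p)\mapsto R_j^t(p)$ is continuous on
$[0,1]\times Q_x$ for all $j\in F_x$, and $R_m^1(Q_x)\subseteq M$. All $R_j^t$
fix~$x$, and $[0,1]$ is compact. By induction, we therefore find an open
neighborhood $B_x\subseteq Q_x$ of~$x$ such that the maps
\[
(t,p)\mapsto(R_{j_\mu}^t\circ\cdots\circ R_{j_1}^t)(p),\qquad 1\le\mu\le n,
\]
are continuous on $[0,1]\times B_x$, with values in~$Q_x$. Let $H_x$ be the
last of these. Then $H_x(1,p)\in M$, because the factor $R_m^1$ produces a
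point of~$M$ and the subsequent factors fix it.

For $j\notin F_x$, the map $R_j^t$ is the identity on~$Q_x$. Hence $H_x$ does
not change if $F_x$ is replaced with a larger finite set of indices, taken in
increasing order. Using $F_x\cup F_y$, we obtain $H_x=H_y$ on
$[0,1]\times(B_x\cap B_y)$. The $H_x$ thus combine to a continuous map
satisfying~\eqref{eq:H} with $U=\bigcup_{x\in M}B_x$.
\end{proof}

\begin{prop}\label{prop:para}
Let $M$ and $E_\C$ be paracompact. For a suitable atlas, $M$ has a paracompact
$\sigma$-invariant open neighborhood~$N$ in~$M^*$. If $M$ is metrizable, then
$N$ is metrizable.
\end{prop}

\begin{proof}
As $E$ is regular, $M$ is covered by open sets~$O$, each contained in the
domain of a chart $\varphi\colon U\to V$ such that the closure of $\varphi(O)$
in~$E$ lies in~$V$. Choose the atlas and the~$g_j$ with $S_j$ contained in
such a set~$O$ belonging to~$\varphi_j$. Then $C_j:=\varphi_j(\{g_j=1\})$ is
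closed in~$E_\C$ and contained in~$W_j$. By normality of~$E_\C$, there is a
continuous function $\chi_j\colon E_\C\to[0,1]$ with $\chi_j=1$ on~$C_j$ and
$\supp\chi_j\subseteq W_j$. Passing to $\min(\chi_j,\chi_j\circ\tau)$, we make
it $\tau$-invariant. Put
\[
N:=\bigcup_{j\in J}\kappa_j(\{\chi_j>0\})\ \subseteq\
A:=\bigcup_{j\in J}\kappa_j(\supp\chi_j).
\]
Then $N$ is a $\sigma$-invariant open neighborhood of~$M$.
By~\eqref{eq:closedsets} and~\eqref{eq:locfin}, $A$ is a locally finite union
of closed paracompact subspaces, and hence paracompact
\cite[Theorem~5.1.34]{En}. For the same reasons,
$\bigcup_j\kappa_j(\{\chi_j\ge\frac1n\})$ is closed for each $n\in\N$. So $N$
is an $F_\sigma$-subset of~$A$, and hence paracompact
\cite[Theorem~5.1.28]{En}.

If $M\ne\emptyset$ is metrizable, then $E$ is first countable, so that $E_\C$
is metrizable. Now $A$ is a locally finite union of closed metrizable
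subspaces, and hence metrizable \cite[Theorem~4.4.19]{En}.
\end{proof}

A non-empty metrizable~$M$ satisfies the hypotheses of
Proposition~\ref{prop:para}, as we just saw. Since $N$ is retractable
by~\ref{germ}, the proof of Theorem~A is complete.

\begin{rem}\label{rem:necessary}
Conversely, suppose that $M\ne\emptyset$ is closed in a paracompact
complexification. Then $M$ is paracompact. By regularity, some closed
$0$-neighborhood $B\subseteq E_\C$ is homeomorphic to a closed subset of the
complexification, and is therefore paracompact. The interiors of the closed
sets $nB$, $n\in\N$, cover~$E_\C$. Thus every open cover of~$E_\C$ has a
$\sigma$-locally finite open refinement, and $E_\C$ is paracompact
\cite[Theorem~5.1.11]{En}. Of course, $M$ is metrizable if it has a metrizable
complexification.
\end{rem}

\section{Compact sets and Lie groups}\label{sec:appl}

\begin{lem}\label{lem:regular}
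Let $M$ be a manifold modeled on a locally convex space.
\begin{itemize}
\item[\rm(a)] Every compact set $K\subseteq M$ has an open neighborhood which
is a regular topological space.
\item[\rm(b)] If $M$ is regular, then every Lindel\"of set $L\subseteq M$ has
an open neighborhood with a numerable atlas.
\end{itemize}
\end{lem}

\begin{proof}
(a) Write $K=K_1\cup\cdots\cup K_n$, where $K_j$ is a compact subset of a
chart domain~$U_j$. The disjoint compact sets $K_j$ and $K\setminus U_j$ have
disjoint open neighborhoods $N_j\subseteq U_j$ and~$N_j'$. Then
\[
\Omega:=\bigcup_{j=1}^nN_j\;\cap\;\bigcap_{j=1}^n(U_j\cup N_j')
\]
is an open neighborhood of~$K$. Let $x\in\Omega\cap N_j$. As $U_j$ is regular,
$x$ has arbitrarily small neighborhoods $A\subseteq\Omega\cap N_j$ which are
closed in~$U_j$. The closure of~$A$ in~$\Omega$ misses~$N_j'$, so it lies
in~$U_j$ and equals~$A$. Thus $\Omega$ is regular.

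(b) Each $x\in M$ has a closed neighborhood inside a chart domain, and chart
domains are completely regular. So there is a continuous function
$M\to[0,1]$ which is positive at~$x$ and has support in a chart domain. Hence
we find chart domains~$U_n$ and continuous functions
$u_n\colon M\to[0,2^{-n}]$ with $\supp u_n\subseteq U_n$ and
$L\subseteq\Omega:=\bigcup_{n\in\N}\{u_n>0\}$. The function $u:=\max_nu_n$ is
continuous, and positive on~$\Omega$. On~$\Omega$, put
$g_n:=\max(0,2u_n/u-1)$. Every point of~$\Omega$ has a neighborhood on which
$2^{-n}<u/2$, and thus $g_n=0$, for all large~$n$. So the~$g_n$ are as
in~\ref{cutoff}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Part~(a), also in its Lindel\"of form, follows from Lemma~\ref{lem:regular}
and Theorem~A. In~(b), for compact~$K$, we use Lemma~\ref{lem:regular}\,(a) to
replace each $\Omega_j^*$ with a regular open neighborhood of~$K$. In either
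case, $\Omega_1^*$ and $\Omega_2^*$ are now regular complexifications of a
common open neighborhood of~$K$ in~$M$. Apply Lemma~\ref{lem:cover}\,(a) to
its two inclusion maps, and then Lemma~\ref{lem:inverse}, with $L=K$.
\end{proof}

\begin{rem}
The group of germs around~$K$ of real analytic maps from~$M$ to a Banach--Lie
group is unchanged if $M$ is replaced with an open neighborhood of~$K$. By
Lemma~\ref{lem:regular}\,(a), the assumption that $M$ be a regular space can
therefore be omitted from the statements about this group in
\cite[Theorem~D]{DGS} and~\cite{Gl16}.
\end{rem}

\begin{proof}[Proof of Theorem D]
Let $U$ be a chart domain containing $1\in G$. There is a continuous left
invariant pseudometric~$\rho$ on~$G$ with $\{x\colon\rho(1,x)<1\}\subseteq U$
(see \cite[Theorem~8.2]{HR}). The open $\rho$-ball of radius~$1$ around
$a\in G$ then lies in the chart domain~$aU$. The metric space associated
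with~$\rho$ is paracompact~\cite{St}, so it has a locally finite partition of
unity with supports in balls of radius~$1$. Pulling this back to~$G$, we see
that $G$ has a numerable atlas. Theorems~A and~B give existence and uniqueness
of~$G^*$. The product homotopy shows that $G^*\times G^*$ is a retractable
complexification of $G\times G$. So multiplication and inversion extend, by
Lemma~\ref{lem:homotopy}.
\end{proof}

\section{Limits of existence and uniqueness}\label{sec:examples}

We now prove Theorem~E. Let $E:=\R\times\ell^2\cong\ell^2$, and give
$E_\C=\C\times\ell^2_\C$ the norm $\max(|t|,\|v\|)$. Fix a map
$\nu\colon\N\to\N$ which takes every value infinitely often. We use two
elementary facts. First, the image of an open quotient map is Hausdorff if the
equivalence relation is closed. Second, if $(v_j)$ converges in a Hilbert
space and $(b_j)$ is an orthonormal sequence, then
$\langle v_j,b_j\rangle\to0$.

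The manifold in the first proof cannot be regular, by Theorem~A. For an
earlier example of a non-regular Hausdorff Hilbert manifold, see
\cite[27.6]{KM}.

\begin{proof}[Proof of Theorem E\,(a)]
Let $e_0,e_1,\ldots$ be an orthonormal basis of~$\ell^2$. The function
\[
a(s):=\frac{\sqrt{1+4s^2}}{1-s^2},\qquad -1<s<1,
\]
satisfies $a\ge1$ and tends to~$\infty$ as $s\to\pm1$. The intervals
$I_k:=\{2^{-k}(3+s)\colon -1<s<1\}$, $k\in\N$, are disjoint. On their
union~$I$, define a real analytic map $p\colon I\to\ell^2$ by
\[
p\bigl(2^{-k}(3+s)\bigr):=\nu(k)\,e_0+\frac{a(s)}{\nu(k)}\,e_k.
\]
Its graph is closed in~$E$. To see this, let $t_j=2^{-k_j}(3+s_j)\in I_{k_j}$
and assume that $t_j$ and $p(t_j)$ converge. The $e_0$-coordinates show that
$\nu(k_j)$ is bounded. Thus $\langle p(t_j),e_{k_j}\rangle$ is bounded away
from~$0$, and so $k_j$ is bounded. Along a subsequence, $k_j=k$ is constant.
Since $a(s_j)$ is bounded, $t_j$ converges to a point of~$I_k$, where $p$ is
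continuous.

Glue two copies of~$E$ to a space~$M$ with open embeddings
$\alpha_1,\alpha_2\colon E\to M$, by declaring
\[
\alpha_1(t,v)=\alpha_2(t,v+p(t))\qquad(t\in I,\ v\in\ell^2).
\]
The glueing map is a real analytic diffeomorphism of $I\times\ell^2$ whose
graph is closed in $E\times E$. So $M$ is a Hausdorff real analytic manifold.
It is connected and second countable. The set
\[
L:=\{\alpha_1(0,0)\}\cup\{\alpha_2(0,ne_0)\colon n\in\N\}
\]
is closed and discrete, as $0\notin I$.

Let $f$ be a real analytic map from an open neighborhood of~$L$ to a complex
analytic manifold~$X$. Then $f\circ\alpha_1$ has a holomorphic local
extension~$\theta_1$ on an open ball in~$E_\C$ of some radius~$\delta_1$
around $(0,0)$. Fix $n>5/\delta_1$. Likewise, $f\circ\alpha_2$ has a local
extension~$\theta_2$ on a ball of some radius~$\delta_2$ around $(0,ne_0)$.
Fix~$k$ with $\nu(k)=n$ and $2^{2-k}<\min(\delta_1,\delta_2)$. Consider
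\[
\Sigma:=\{(s,w)\in\C^2\colon |s|<\tfrac34,\ w^2=1+4s^2\}.
\]
This is a connected Riemann surface, being a double cover of the disc branched
over $\pm i/2$. On~$\Sigma$ we have $|w/(1-s^2)|<2\cdot\frac{16}7<5$. We can
therefore define holomorphic maps $F_1,F_2\colon\Sigma\to X$ by
\begin{align*}
F_1(s,w)&:=\theta_1\Bigl(2^{-k}(3+s),\,-\frac{w}{n(1-s^2)}\,e_k\Bigr),\\
F_2(s,w)&:=\theta_2\bigl(2^{-k}(3+s),\,ne_0\bigr).
\end{align*}
They agree for real~$s$ and $w>0$, by the glueing rule. Since $s$ is a local
coordinate at $(0,1)$, the Identity Theorem gives $F_1=F_2$ on~$\Sigma$. But
$F_2$ does not depend on~$w$, so $F_1(0,1)=F_1(0,-1)$. With
$t:=3\cdot2^{-k}$, this says that
\[
f(\alpha_1(t,-e_k/n))=f(\alpha_1(t,e_k/n)).
\]
Hence $f$ is not injective.
\end{proof}

\begin{proof}[Proof of Theorem E\,(b)]
This time, label an orthonormal basis of~$\ell^2$ as $e_0$ and $e_{k,l}$, for
$k\in\N$ and $l\ge0$. The discs $\Delta_k:=\{2^{-k}(3i+s)\colon|s|<1\}$ are
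disjoint and miss~$\R$. On their union~$\Delta$, define a holomorphic map
$q\colon\Delta\to\ell^2_\C$ by
\[
q\bigl(2^{-k}(3i+s)\bigr):=\nu(k)\,e_0+\frac1{\nu(k)}\sum_{l\ge0}s^l\,e_{k,l}.
\]
Let $\pi\colon E_\C\to X$ be the quotient map which identifies $(t,v)$ with
$(t,v+mq(t))$ for all $t\in\Delta$ and $m\in\Z$. The shears
$(t,v)\mapsto(t,v+mq(t))$ are biholomorphic on the open set
$\Delta\times\ell^2_\C$, so $\pi$ is open. As $\|q\|\ge1$, it is injective on
sets of diameter less than~$1$. We obtain an atlas of~$X$ whose chart changes
are locally shears or the identity.

The relation is closed. Indeed, suppose that
$t_j=2^{-k_j}(3i+s_j)\in\Delta_{k_j}$ and $m_jq(t_j)$ converge, where
$m_j\ne0$. The $e_0$-coordinates show that $m_j$ and $\nu(k_j)$ are bounded,
and the $e_{k_j,0}$-coordinates then show that $k_j$ is bounded. Along a
subsequence, $m_j$ and $k_j=k$ are constant. Since
$\sum_l|s_j|^{2l}=(1-|s_j|^2)^{-1}$ is bounded, $t_j$ converges in~$\Delta_k$,
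where $q$ is continuous. Thus $X$ is a second countable Hausdorff complex
analytic manifold. No point of~$E$ is identified with another point. So $X$ is
a complexification of~$E$ in which $E$ is closed.

Suppose that $X$ were equivalent to~$E_\C$. By~\ref{local}, the equivalence
would agree with~$\pi$ near~$E$, so $\pi$ would be injective on an open
neighborhood~$N$ of~$E$. Choose~$n$ such that $N$ contains the ball of radius
$2/n$ around $(0,0)$. For large~$k$ with $\nu(k)=n$, and $t:=3i\cdot2^{-k}$,
the set~$N$ contains both $(t,-e_{k,0}/n)$ and $(t,ne_0)$. These points differ
by $(0,q(t))$, so they have the same image under~$\pi$, a contradiction.
\end{proof}

The last example is a variant of the construction of Pr\"ufer and of
Calabi--Rosenlicht~\cite{CR}.

\begin{proof}[Proof of Theorem E\,(c)]
Let $\R_d$ be $\R$ with the discrete topology, and put
$M:=\R_d\times\R\times\R^3$. One complexification is
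$Y:=\R_d\times\C\times\C^3$. In it, the points $(c,0,0)$ have pairwise disjoint
open neighborhoods.

Let $\mathbb H$ be the open upper half plane. As a Stein manifold of
dimension~$1$, it admits a proper holomorphic map
$q\colon\mathbb H\to\C^3$ \cite[Theorem~5.3.9]{Ho}. Form a quotient~$X$ of~$Y$
by identifying $(c,t,v)$ with $(c',t,v')$ whenever $t\in\mathbb H$ and
$v+cq(t)=v'+c'q(t)$. Each $\{c\}\times\C^4$ is embedded openly, and the chart
changes are holomorphic. Their graphs are closed because $q$ is proper. So $X$
is a Hausdorff complex manifold; it is locally compact, and hence regular. No
point of~$M$ is identified with another point, so $X$ is a complexification in
which $M$ is closed.

For $c\in\R$, let $N_c$ be a neighborhood of $(c,0,0)$ in~$X$. There are
$\delta>0$ and an uncountable set $C\subseteq\R$ such that, for $c\in C$, the
set~$N_c$ contains the classes of all $(c,t,v)$ with $|t|,\|v\|<\delta$. Fix
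$t\in\mathbb H$ with $|t|<\delta$, and choose distinct $c,c'\in C$ with
$|c-c'|\,\|q(t)\|<\delta$. The class of $(c,t,0)$ equals that of
$(c',t,(c-c')q(t))$ and lies in $N_c\cap N_{c'}$. So the points $(c,0,0)$ have
no pairwise disjoint neighborhoods in~$X$, and $X$ is not equivalent to~$Y$.
\end{proof}

\end{document}
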